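\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\overline\theta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Least-Cost Separation in Noisy Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent signals his type through costly effort, which a principal observes with noise. Every signal is then on path, so there are no beliefs to refine. I show that when the principal's response is continuous, vanishing noise selects the Riley (least-cost separating) outcome. For every compactly supported prior, general single-crossing costs, and a wide class of log-concave noise distributions, the Riley outcome is a limit of exact equilibria, and no limit pools types at a positive effort. With an interval of types, two types, or quadratic costs, the only other possible limit is that nobody signals. When ideal efforts are positive, there is no other limit at all. With finitely many responses, pooling survives and is described by an explicit recursion. The ``pitfall of precision'' of Si and Zhou (2026) disappears with continuous responses and, contrary to their conjecture, can fail with three.
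\end{abstract}

\section{Introduction}

Employers read transcripts, investors read dividends, and potential entrants read an incumbent's prices. Economists study these situations with the model of Spence (1973), and among its many equilibria they usually report one: the least-cost separating outcome of Riley (1979). The standard justification is a restriction, such as D1, on what an observer may believe after an action that nobody was expected to take. Yet actions are rarely seen exactly. When a transcript reflects luck as well as work, no transcript is unexpected, and there is no belief left to restrict. Does the Riley outcome survive when Bayes' rule alone must support it?

The existing evidence is discouraging. In games with two responses, Carlsson and Dasgupta (1997) find that the equilibria robust to noise always reveal too little. Si and Zhou (2026) reach a similar conclusion for approval decisions with a continuum of types. As noise vanishes, their informative equilibrium pools good and bad types at a positive effort, and along the way greater precision hurts the principal. Bilancini and Boncinelli (2014) show that any given separating profile is upset by small noise.

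This paper shows that the answer is nevertheless yes. An agent of type $\theta$ chooses effort $e$. A principal observes $s=e+\epsilon/\rho$, where $\rho$ is the precision, and chooses a treatment, such as a wage, from an interval. The prior is arbitrary, costs satisfy single crossing, and the agent may randomize. The main result, Proposition \ref{p:main}, has two parts. There are equilibria that converge to the Riley outcome as $\rho\to\infty$. And every limit of equilibria is the Riley outcome, except that the lowest types may pool at zero effort; such a pool must contain everyone or end at a gap in the type space. In the leading specifications this leaves at most one other limit, in which nobody signals (Proposition \ref{p:unique}).

Two forces produce the result:
\begin{enumerate}
\item \emph{Pools unravel.} Members of a pool have different marginal costs, so they must choose efforts with different marginal rewards. But a precise signal detects even tiny differences in effort. Differences large enough to create distinct marginal rewards would make the principal's response too steep for anyone to stay in the pool.
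\item \emph{Slack is shaded away.} The principal attributes a signal to the nearest effort that is actually used. A type who works harder than necessary to deter imitators can therefore work a little less and keep his treatment.
\end{enumerate}

The first force requires a principal who responds to small changes in her belief. With finitely many treatments she does not, and pools survive. In the linear-cost environment of Si and Zhou, I characterize the limits for any number of treatments (Proposition \ref{p:ladder}). Types form a ladder of pools, each of which receives the treatment that its best member deserves. The ladder is the same for all noise distributions in a class containing the normal, and it approaches the Riley outcome as the grid of treatments is refined.

These results locate the pitfall of precision. With continuous treatments it cannot persist, since the principal's best equilibrium payoff approaches its full-information bound. Si and Zhou conjecture that discrete treatments generally create extensive margins, that is, jumps in effort across types, and through them the pitfall. The ladder confirms the first half of this conjecture. The second half can fail already with three treatments, linear costs, and normal noise (Proposition \ref{p:three}).

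\subsection*{Related Literature}

\paragraph{Costly Signaling with Noise.}
Noisy signaling goes back to Matthews and Mirman (1983). The closest paper is Carlsson and Dasgupta (1997), who proposed vanishing noise as a refinement and developed it for receivers with two actions. De Haan, Offerman, and Sloof (2011) and Jeitschko and Normann (2012) study two-type models. I use the signal technology of Si and Zhou (2026). Their observation that the posterior at an approval standard weights types by marginal cost underlies equation \eqref{e:ladder} below. The downward deviation in my second force is the one that Bilancini and Boncinelli (2014) use against a fixed separating profile; here the profile is allowed to move with the noise. To my knowledge, neither the existence of equilibria near the Riley outcome nor a general characterization of the limits has been established for continuous responses.

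\paragraph{Selection in Signaling Games.}
The belief-based case for the Riley outcome is due to Cho and Kreps (1987), Banks and Sobel (1987), Cho and Sobel (1990), and Ramey (1996). Mailath, Okuno-Fujiwara, and Postlewaite (1993) criticize it. Fudenberg and He (2018, 2026) derive off-path beliefs from learning in finite games, and the resulting beliefs need not satisfy D1. Proposition \ref{p:main} supports the Riley outcome without any theory of off-path beliefs.

\paragraph{Imperfectly Observed Actions.}
Bagwell (1995) shows that slight noise removes a first mover's advantage in pure strategies, and van Damme and Hurkens (1997) recover it in mixed strategies. The present results follow the same pattern. A no-signaling equilibrium may persist, while nearly separating equilibria coexist with it.

\section{A Noisy Signaling Model}

\subsection{Model Setup}

An agent (he) privately knows his type $\theta$. Its distribution $G$ has compact support $\Theta\subset\mathbb R$, with endpoints $\tl<\tu$, and is otherwise unrestricted. He chooses effort $e\ge0$. A principal (she) sees only $s=e+\epsilon/\rho$, where $\epsilon$ is independent noise with cdf $F$ and density $f$. She then chooses a treatment $a\in A\subset\mathbb R$. The agent receives $a-C(e,\theta)$, and the principal receives $u(a,\theta)$.

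\begin{assumption}[Costs]\label{a:cost}
$C$ and $C_e$ are continuous, and $C_e(e,\theta)$ is strictly decreasing in $\theta$ for each $e>0$. Each type has an ideal effort $e^0(\theta)\ge0$: the cost $C(\cdot,\theta)$ is strictly decreasing on $[0,e^0(\theta)]$, and strictly increasing and unbounded on $[e^0(\theta),\infty)$.
\end{assumption}

\begin{assumption}[Noise]\label{a:noise}
The density $f$ is positive, symmetric, and log-concave, and $f'(z)\to0$ as $|z|\to\infty$. (Derivatives are one-sided at kinks.)
\end{assumption}

\begin{assumption}[Continuous Treatments]\label{a:cont}
$A$ is a compact interval. The marginal payoff $v:=\partial u/\partial a$ is continuous, strictly increasing in $\theta$, and strictly decreasing and uniformly Lipschitz in $a$. For each $\theta$ there is $y(\theta)\in A$ with $v(y(\theta),\theta)=0$.
\end{assumption}

The full-information treatment $y$ is thus continuous and strictly increasing. Spence's competitive wage is the case $v=\theta-a$. Costs need not be convex. They may be purely wasteful, as with $e/\theta$, or measure a distortion from a preferred action, as with $(e-\theta)^2$. Normal, logistic, and Laplace noise all satisfy Assumption \ref{a:noise}.

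\paragraph{Solution Concept.}
A strategy of the agent is a joint distribution of $(\theta,e)$ with marginal $G$. In an equilibrium, effort is almost surely optimal and the principal best responds to her Bayesian posterior at each signal. The \emph{outcome} is the distribution of $(\theta,e,a)$. A \emph{limit outcome} is a weak limit of equilibrium outcomes along a sequence $\rho_n\to\infty$.

\subsection{The Riley Outcome}

An effort plan $e:\Theta\to[0,\infty)$ \emph{implements} treatments $w:\Theta\to A$ if no type $\theta$ strictly prefers another type's pair $(e(\theta'),w(\theta'))$ to his own. The \emph{Riley outcome} gives each type $y(\theta)$. Its effort plan implements $y$, satisfies $e\ge e^0$, and is weakly cheaper for every type than any other plan implementing $y$. There is at most one such plan, and its existence will follow from the analysis. For example, if $\Theta$ is an interval of positive numbers and $C=e/\theta$, the plan is $e(\theta)=\int_{\tl}^{\theta}t\dd y(t)$.

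A \emph{truncated Riley outcome} has a cutoff $\hat\theta\in\Theta$ with $\hat\theta>\tl$. Types $\theta\le\hat\theta$ exert zero effort and receive the principal's best reply to $G(\cdot\mid\theta\le\hat\theta)$. Higher types receive $y(\theta)$, and their efforts are the cheapest, in the same sense, that implement these treatments. The case $\hat\theta=\tu$ is \emph{complete pooling}.

\section{Selection by Vanishing Noise}\label{s:main}

Assumptions \ref{a:cost}--\ref{a:cont} hold throughout this section.

\subsection{Limit Outcomes}

\begin{proposition}\label{p:main}
The following hold:
\begin{itemize}
\item[(a)] One can choose an equilibrium at every precision so that the outcomes converge to the Riley outcome as $\rho\to\infty$.
\item[(b)] Every limit outcome is the Riley outcome or a truncated Riley outcome. In the latter case $e^0(\hat\theta)=0$, and $\hat\theta$ is either $\tu$ or the lower endpoint of a gap in $\Theta$.
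\end{itemize}
\end{proposition}

If $e^0\equiv0$, complete pooling is an equilibrium at every precision: signals are ignored, so nobody works. No argument based on noise can remove it. In the usual specifications it is the only alternative.

\begin{proposition}\label{p:unique}
The following hold:
\begin{itemize}
\item[(a)] If $\Theta$ is an interval or has two points, every limit outcome is the Riley outcome or complete pooling.
\item[(b)] If $C=c(\theta)e^p$ with $p\ge2$, then for any prior, every sequence of equilibria other than complete pooling converges to the Riley outcome as $\rho\to\infty$.
\item[(c)] If $e^0(\theta)>0$ for all $\theta>\tl$, then for any prior, every sequence of equilibria converges to the Riley outcome as $\rho\to\infty$.
\end{itemize}
\end{proposition}

The proofs are in the Appendix; their logic is as follows. Write $W(e)$ for the expected treatment at effort $e$.

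\paragraph{Step 1: No Pooling at Positive Effort.}
Suppose that two types in a would-be pool choose efforts $\delta$ apart. When the signal moves by $1/\rho$, the principal's belief then moves by an amount of order $\rho\delta$. The marginal reward $W'$ is therefore at least of order $\rho^2\delta$. It cannot exceed marginal cost, so $\delta=O(\rho^{-2})$. A bounded marginal reward also means that the treatment is almost flat over the likely signals, which makes $W''=o(\rho^2)$ there. The two types thus face asymptotically the same marginal reward. Their marginal costs differ, so their first-order conditions cannot both hold with equality. Only a pool at the corner $e=0$ can survive.

\paragraph{Step 2: No Slack.}
Suppose that lower types stay a fixed distance below the effort of some type $\theta$. Then signals slightly below that effort still earn at least $y(\theta)$ in the limit, so he cuts his effort unless it is already ideal. This shows that the constraint deterring imitation binds across each gap in $\Theta$, and that a pool at zero can end only at a gap. A maximum principle then shows that the limit plan is the cheapest one.

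\paragraph{Step 3: Existence.}
A direct fixed-point argument might only return complete pooling. I therefore require all types above some $\theta_0$ to exert at least a small effort $\eta$. By Step 1, unconstrained types cannot pool with constrained ones. The constrained types then earn a discretely better treatment, which they can protect from imitation only by working well above $\eta$. Step 2 shows that the requirement is slack at high precision. Letting $\theta_0\downarrow\tl$ gives part (a) of Proposition \ref{p:main}.

\subsection{Welfare Implications of Precision}

Let $\overline V(\rho)$ be the principal's highest equilibrium payoff, and let $V^{*}:=\E[u(y(\theta),\theta)]$ be her full-information payoff.

\begin{corollary}\label{c:welfare}
$\overline V(\rho)<V^*$ for every $\rho$, and $\overline V(\rho)\to V^*$ as $\rho\to\infty$.
\end{corollary}

Every precision is thus strictly worse for her than all sufficiently high ones. Si and Zhou (2026, Remark 1) give a linear-normal example without a pitfall. The corollary shows that a persistent pitfall is impossible for every prior and cost function covered here.

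\section{Discussion: Discrete Treatments}\label{s:disc}

I now keep Assumption \ref{a:noise} and replace the other two with a many-treatment version of the environment of Si and Zhou.

\begin{assumption}[Discrete Treatments]\label{a:disc}
$G$ has a positive continuous density $g$ on $[\tl,\tu]\subset(0,\infty)$, and $C=e/\theta$. Treatments are $a_0<\dots<a_K$, with $\Delta_k:=a_k-a_{k-1}$ and $u(a_k,\theta)-u(a_{k-1},\theta)=\Delta_kv_k(\theta)$. The functions $v_1>\dots>v_K$ are continuous and strictly increasing, with zeros $t_1<\dots<t_K$ in $(\tl,\tu)$. The density $f$ is strictly log-concave, and $\psi:=-f'/f$ satisfies $\psi(z+1)/\psi(z)\to1$ and $\psi(z^2)/\psi(z)\to\infty$ as $z\to\infty$.
\end{assumption}

The noise conditions hold for $f\propto\exp(-|z|^p)$ with any $p>1$. Under full information, type $\theta$ receives $a_{k(\theta)}$, where $k(\theta):=\#\{k:t_k<\theta\}$.

\subsection{A Ladder of Pools}

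Start from $x_0:=\tu$. Given $x_{j-1}$, put $k_j:=k(x_{j-1})$ and let $x_j\in(\tl,x_{j-1})$ solve
\begin{equation}\label{e:ladder}
\int_{x_j}^{x_{j-1}}\frac{v_{k_j}(\theta)g(\theta)}{\theta}\dd\theta=0 .
\end{equation}
Stop if $k_j=0$ or there is no solution. A solution is unique and lies below $t_{k_j}$. Hence $k_{j+1}<k_j$, and the recursion yields cutoffs $x_0>\dots>x_J$ with $J\le K$. I assume that there are \emph{no ties}: no $x_j$ equals any $t_k$, and none of the integrals $\int_{\tl}^{x_j}v_kg$ and $\int_{\tl}^{x_j}v_kg/\theta$ is zero.

For $0\le m\le J$, let $a_{\ell_m}$ be the best reply to $G(\cdot\mid\theta<x_m)$, so that $\ell_m=\#\{k:\int_{\tl}^{x_m}v_kg>0\}$. Put $b_j:=a_{k_j}$ for $j\le m$ and $b_{m+1}:=a_{\ell_m}$. In the \emph{$m$-step outcome}, types below $x_m$ exert zero effort and receive $b_{m+1}$. For $1\le j\le m$, types in $(x_j,x_{j-1})$ receive $b_j$ and exert $\sum_{i=j}^m x_i(b_i-b_{i+1})$, which makes each cutoff type indifferent. For $m\ge1$, consider the condition
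\begin{equation}\label{e:mid}
a_{k_{m+1}}\le\tfrac12\,(a_{\ell_m}+a_{k_m}).
\end{equation}

\begin{proposition}\label{p:ladder}
Under Assumptions \ref{a:noise} and \ref{a:disc}, with no ties:
\begin{itemize}
\item[(a)] Every limit outcome is an $m$-step outcome for which $m=0$ or \eqref{e:mid} holds.
\item[(b)] If $m=0$ or \eqref{e:mid} is strict, the $m$-step outcome is a limit of equilibria as $\rho\to\infty$. This is always so for $m=J$.
\end{itemize}
\end{proposition}

Equation \eqref{e:ladder} is the principal's indifference at the standard just below a pool, where each type is represented in proportion to his marginal cost. A signal just above the pool identifies its best member, so the pool must already receive what he deserves. Condition \eqref{e:mid} deters a deviation to half of the lowest positive effort, which would be attributed to a type of at least $x_m$. When $K=1$, the cutoff $x_1$ is the threshold $\theta^\dagger$ of Si and Zhou (2026, Proposition 2).

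\begin{corollary}\label{c:grid}
Let $u$ satisfy Assumption \ref{a:cont}, and let $G$, $C$, and $f$ be as in Proposition \ref{p:ladder}. Take grids of treatments from $y(\tl)$ to $y(\tu)$, with no ties and with mesh tending to zero. Then any corresponding limit outcomes with $m\ge1$ converge to the Riley outcome.
\end{corollary}

\subsection{The Pitfall with Three Treatments}

Every step of the ladder is an extensive margin, but this does not guarantee a pitfall. Let $K=2$, and suppose that $x_1$ exists and lies below $t_1$. The ladder then has one step, from $a_0$ to $a_2$, and the middle treatment is never used in the limit. Define $\lambda$ by
\begin{equation}\label{e:lambda}
\int_{x_1}^{\tu}v_1(\theta)g(\theta)\theta^{-\lambda}\dd\theta=0 .
\end{equation}
The mean of $v_1$ under weights $g\theta^{-\lambda}$ on $(x_1,\tu)$ is strictly decreasing in $\lambda$. It is positive at $\lambda=1$ and tends to $v_1(x_1)<0$. So $\lambda$ is unique and exceeds one.

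\begin{proposition}\label{p:three}
In this environment, let noise be standard normal. Let $V(\rho)$ be the principal's payoff along any family of equilibria converging to the one-step outcome, and let $V(\infty)$ be its limit. For all large $\rho$,
\[
V(\rho)>V(\infty)\ \text{ if }\lambda>\sqrt2,\qquad V(\rho)<V(\infty)\ \text{ if }\lambda<\sqrt2 .
\]
\end{proposition}

In the second case $V$ is not decreasing on any half-line, so there is no pitfall at high precision. Both cases occur: with $v_k=\theta-t_k$, the exponent $\lambda$ runs from $1$ to $\infty$ as $t_1$ falls from $t_2$ to $x_1$. Intuitively, the middle treatment cushions a narrow failure. This draws additional bad types into the top pool, and greater precision removes the cushion.

\section{Conclusion}

When the principal can respond continuously, slightly noisy observation leads to the outcome that belief-based refinements select. Apart from pooling at zero effort, it leads nowhere else. The pooling found in earlier noisy models with binary responses reflects the coarseness of those responses, and it fades as they become finer.

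Some questions remain open. For type spaces with gaps, Proposition \ref{p:main}(b) lists the candidate truncations, but outside the cases of Proposition \ref{p:unique} I do not determine which of them are attained. The results concern limits and do not give uniqueness at a fixed precision. Finally, effort is unproductive here, in that it does not enter the principal's payoff.

\appendix
\numberwithin{equation}{section}
\section{Omitted Results and Proofs}

\paragraph{Notation.}
Let $\sigma:=1/\rho$. Along a sequence $\sigma_n\to0$, I often drop the index $n$. The density $f$ is Lipschitz and nonincreasing in $|z|$. By log-concavity, there are $z_0,\kappa>0$ with
\begin{equation}\label{e:tail}
f(z+d)\le e^{-\kappa d}f(z)\qquad\text{for }z\ge z_0,\ d\ge0 .
\end{equation}
\emph{Single crossing} refers to the fact that $C(e,\theta)-C(e,\theta')$ is strictly increasing in $e$ when $\theta<\theta'$. Choose $\bar e>1$ such that $C(e,\tu)-C(1,\tu)>\operatorname{diam}A$ for all $e\ge\bar e$. By single crossing, every type prefers effort $1$ to any effort $e\ge\bar e$. Let $B$ be the maximum of $|C_e|$ on $[0,\bar e]\times\Theta$. The ideal effort $e^0$ is nondecreasing by single crossing, and continuous by the maximum theorem.

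\subsection{Formal Analysis for Section \ref{s:main}}

Given $\theta_0$ and $\eta\in[0,1)$, the \emph{floor game} requires types $\theta>\theta_0$ to choose $e\ge\eta$. I call these types \emph{constrained}. The original game is the case $\eta=0$.

\begin{lemma}\label{l:exist}
The floor game has a nonempty compact set of equilibria. In each of them, $(\theta,e)$ is distributed as $(\theta(q),e(q))$, where $q$ is uniform on $(0,1)$, both functions are nondecreasing and left-continuous, and $e(q)$ is optimal for $\theta(q)$ at every $q$. The treatment rule $a(s)$ is continuous and nondecreasing.
\end{lemma}

\begin{proof}
Following Milgrom and Weber (1985), let $\mathcal M$ be the set of probability measures with type marginal $G$ on the compact set of feasible pairs in $\Theta\times[0,\bar e]$. It is convex and weakly compact. For $\mu\in\mathcal M$, the best reply $a_\mu(s)$ is the unique root of $\int v(a,\theta)f((s-e)/\sigma)\dd\mu=0$. It is continuous in $(\mu,s)$, so $W_\mu(e):=\int a_\mu(e+\sigma z)f(z)\dd z$ is continuous in $(\mu,e)$. The correspondence
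\[
\mu\mapsto\arg\max_{\mu'\in\mathcal M}\int(W_\mu-C)\dd\mu'
\]
therefore has nonempty convex values and a closed graph. By Glicksberg's (1952) theorem it has a fixed point, and its fixed points form a compact set. They are exactly the equilibria.

If $\theta<\theta'$ had optimal efforts $e>e'$, both efforts would be feasible for both types, contradicting single crossing. So type and effort are comonotone and are represented by their quantile functions. Optimality extends from almost every $q$ to every $q$ by left-continuity, since the floor is a nondecreasing, left-continuous function of the type.

Fix $s<s'$. Put $\phi(s,q):=f((s-e(q))/\sigma)$ and $D(q,r):=\phi(s,q)\phi(s',r)-\phi(s',q)\phi(s,r)$. Log-concavity gives $D(q,r)\ge0$ for $q<r$. The principal's first-order conditions at $s$ and $s'$ yield
\begin{align*}
\iint_{q<r}&[v(a(s),\theta(r))-v(a(s),\theta(q))]D(q,r)\dd q\dd r\\
&=\int\phi(s,q)\dd q\int[v(a(s),\theta(r))-v(a(s'),\theta(r))]\phi(s',r)\dd r .
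\end{align*}
The left side is nonnegative, so $a(s')\ge a(s)$.
\end{proof}

If $L$ is the Lipschitz constant of $v$, the last identity also gives
\begin{equation}\label{e:cov}
\iint_{q<r}[v(a(s),\theta(r))-v(a(s),\theta(q))]D(q,r)\dd q\dd r\le Lf(0)^2\,[a(s')-a(s)] .
\end{equation}
Since $a$ is monotone, $W'(e)=\sigma^{-1}\int f((s-e)/\sigma)\dd a(s)\ge0$. Consequently $e(q)\ge e^0(\theta(q))$, and for every $e$ and $N>0$,
\begin{equation}\label{e:flat}
a(e+N\sigma)-a(e-N\sigma)\le\sigma W'(e)/f(N).
\end{equation}
The agent's first-order condition is
\begin{equation}\label{e:foc}
W'(e(q))\le C_e(e(q),\theta(q))\le B .
\end{equation}
Its first inequality is an equality if $e(q)$ exceeds the lowest effort feasible for $\theta(q)$.

\paragraph{Limits.}
Fix a floor game and a sequence of its equilibria with $\sigma_n\to0$. By Helly's theorem, along a subsequence $e_n(q)\to e(q)$ and $a_n(e_n(q))\to w(q)$ for every $q$, with $e$ and $w$ nondecreasing. By \eqref{e:flat} and \eqref{e:foc},
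\begin{equation}\label{e:conc}
a_n(e_n(q)+\sigma_nz)\to w(q)\quad\text{for all }q\text{ and }z .
\end{equation}
Thus $W_n(e_n(q))\to w(q)$, and the outcomes converge to the law of $(\theta(q),e(q),w(q))$. Optimality passes to the limit:
\begin{equation}\label{e:ic}
w(q)-C(e(q),\theta(q))\ge w(r)-C(e(r),\theta(q))
\end{equation}
for $r>q$, and for all $q,r$ if $\eta=0$. For every continuous function $\chi$, the principal's first-order condition gives $\E[\chi(a)v(a,\theta)]=0$. In the limit,
\begin{equation}\label{e:obey}
\E[\,v(w(q),\theta(q))\mid w(q)\,]=0 .
\end{equation}

A \emph{pool} is the interior of a level set of $w$, provided that $\theta(\cdot)$ is not constant on it. Since $w$ is monotone, $w(q)$ determines $\theta(q)$ almost everywhere outside pools. There, \eqref{e:obey} gives $w(q)=y(\theta(q))$. In a pool, $w$ is the best reply to the pool's type distribution.

\begin{lemma}\label{l:pool}
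Let $I$ be a pool, and let $q_1<q_2$ in $I$ satisfy $\theta(q_1)<\theta(q_2)$. Put $\delta_n:=e_n(q_2)-e_n(q_1)$ and $M_n:=W_n'(e_n(q_1))$. Then
\[
\delta_n=O(\sigma_n^2M_n)\qquad\text{and}\qquad W_n'(e_n(q_2))-M_n=o(M_n).
\]
Moreover, $e(\cdot)$ is constant on $I$. Either this constant is $0$, or it is $\eta$ and all members of $I$ are constrained.
\end{lemma}

\begin{proof}
Let $w_I$ be the pool's treatment, and put $\zeta_n(r):=(e_n(r)-e_n(q_1))/\sigma_n$.

\emph{Step 1: $\zeta_n\to0$ on $I$.} Take any subsequence along which $\zeta_n$ converges pointwise, to a nondecreasing $\zeta$ with values in $[-\infty,\infty]$. For every continuous $\chi$ we have $\E[\chi(a)v(a,\theta)\mathbf 1\{s\ge e_n(q_1)\}]=0$. By \eqref{e:conc} and bounded convergence,
\[
\int_0^1\chi(w(r))\,v(w(r),\theta(r))\,F(\zeta(r))\dd r=0 .
\]
Letting $\chi$ approach the indicator of $\{w_I\}$ gives $\int_Iv(w_I,\theta(r))F(\zeta(r))\dd r=0$. Also $\int_Iv(w_I,\theta(r))\dd r=0$ by \eqref{e:obey}. Therefore
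\[
\iint_{I\times I}[v(w_I,\theta(r))-v(w_I,\theta(q))]\,[F(\zeta(r))-F(\zeta(q))]\dd q\dd r=0 .
\]
The integrand is nonnegative, and its first factor is positive when $q<q_1$ and $r>q_2$. So $\zeta(q)=\zeta(r)$ for almost all such pairs in $I$. By monotonicity, $\zeta$ is constant on $I$, and the constant is $\zeta(q_1)=0$. In particular, $e(\cdot)$ is constant on $I$.

\emph{Step 2: the bound on $\delta_n$.} Choose $q_-<q_1$ and $q_+>q_2$ in $I$. Let $N=z_0+1$, $s=e_n(q_1)-N\sigma$, and $s'=e_n(q_1)+N\sigma$. For large $n$, all $q\in(q_-,q_1)$ and $r\in(q_2,q_+)$ satisfy $-1\le\zeta_n(q)\le0$ and $\delta_n/\sigma\le\zeta_n(r)\le1$. By \eqref{e:tail},
\begin{align*}
D(q,r)&=f(N+\zeta_n(q))f(N-\zeta_n(r))-f(N-\zeta_n(q))f(N+\zeta_n(r))\\
&\ge f(N-\zeta_n(q))f(N+\zeta_n(r))\,(e^{\kappa\delta_n/\sigma}-1)\ \ge\ f(N+1)^2\,\kappa\,\delta_n/\sigma .
\end{align*}
For these pairs, the bracket on the left of \eqref{e:cov} is at least $\min_a[v(a,\theta(q_2))-v(a,\theta(q_1))]>0$. Hence $a_n(s')-a_n(s)\ge c\,\delta_n/\sigma$ for a constant $c>0$. By \eqref{e:flat}, $\delta_n\le\sigma^2M_n/(cf(N))$.

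\emph{Step 3: marginal rewards.} Fix any $N>1$, and split the integral defining $W_n'$ according to whether $|s-e_n(q_1)|\le N\sigma$. Using \eqref{e:flat}, \eqref{e:foc}, and $\delta_n\le\sigma$,
\[
|W_n'(e_n(q_2))-M_n|\le\frac{\delta_n}{\sigma^2}\Big[\frac{\sigma B}{f(N)}\sup|f'|+\operatorname{diam}A\sup_{|z|\ge N-1}|f'(z)|\Big].
\]
The bracket vanishes as $n\to\infty$ and then $N\to\infty$. By Step 2, the left side is $o(M_n)$.

\emph{Step 4: the pool's effort.} Let $e_I$ be that effort. Suppose that $e_I>0$, and that either $e_I>\eta$ or $I$ has unconstrained members. Choose $q_1$ close enough to the bottom of $I$ that \eqref{e:foc} binds at $q_1$ for large $n$. Then $M_n\to C_e(e_I,\theta(q_1))$, whereas
\[
\limsup W_n'(e_n(q_2))\le C_e(e_I,\theta(q_2))<C_e(e_I,\theta(q_1)).
\]
This contradicts Step 3.
\end{proof}

\begin{lemma}\label{l:near}
Let $\sigma_n\to0$, and let $e^*$ belong to the support of the limit distribution of effort. Let $e'<e^*$ and $\theta'\in\Theta$. Suppose that for large $n$, types below $\theta'$ almost surely exert at most $e'$. Then at every signal $s>(e'+e^*)/2$, the posterior probability of $\{\theta<\theta'\}$ tends to zero. In the equilibria of a floor game, it follows that $\liminf W_n(e)\ge y(\theta')$ for every $e>(e'+e^*)/2$.
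\end{lemma}

\begin{proof}
Choose $d>0$ with $s-e'>|s-e^*|+2d$. For large $n$, efforts within $d$ of $e^*$ have probability at least some $\pi>0$. By \eqref{e:tail}, the posterior probability is at most
\[
\frac{f((s-e')/\sigma)}{\pi f((|s-e^*|+d)/\sigma)}\le\frac{e^{-\kappa d/\sigma}}{\pi}\to0 .
\]
Hence $\liminf a_n(s)\ge y(\theta')$. Monotonicity of $a_n$ gives $W_n(e)\ge a_n(s)-o(1)$ for each $e>s$.
\end{proof}

\subsection{Proofs from Section \ref{s:main}}

\begin{proof}[Proof of Proposition \ref{p:main}(b)]
Take $\eta=0$. The payoffs $U_n(\theta):=\max_e[W_n(e)-C(e,\theta)]$ are bounded and equicontinuous on $\Theta$. Along a subsequence they converge uniformly to a continuous $U$, and
\begin{equation}\label{e:dev}
U(\theta)\ge\liminf W_n(e)-C(e,\theta)\quad\text{for all }e\text{ and }\theta .
\end{equation}

\emph{Step 1: the structure of the limit.} By Lemma \ref{l:pool}, pools exert zero effort. By \eqref{e:ic}, equal efforts earn equal treatments. So there is at most one pool, of the form $(0,\hat q)$; set $\hat q=0$ if there is none. If there is a pool, let $w_0$ be its treatment and put $\hat\theta:=\theta(\hat q-)>\tl$. Then $w_0<y(\hat\theta)$. By continuity, $e^0(\hat\theta)=0$ and $U(\theta)=w_0-C(0,\theta)$ for all types $\theta\le\hat\theta$. If $\hat q=1$, the limit is complete pooling and we are done.

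Otherwise, put $\theta^+:=\theta(\hat q+)$ and $\Theta^+:=\Theta\cap[\theta^+,\tu]$. Each $\theta\in\Theta^+$ is a limit of types $\theta(q_i)$ with $q_i>\hat q$ and $w(q_i)=y(\theta(q_i))$. Taking a limit point of $e(q_i)$ gives an effort $e^*(\theta)\in[e^0(\theta),\bar e]$ such that
\begin{equation}\label{e:plan}
U(\theta')\ge y(\theta)-C(e^*(\theta),\theta')\quad\text{for all }\theta'\in\Theta,\text{ with equality at }\theta'=\theta .
\end{equation}
The equality determines $e^*(\theta)$ uniquely within $[e^0(\theta),\bar e]$. Hence $e^*$ has a closed graph and is continuous, and $e(q)=e^*(\theta(q))$ for almost every $q>\hat q$. Every $e^*(\theta)$ therefore lies in the support of the limit distribution of effort.

\emph{Step 2: a pool ends at a gap.} Suppose that $\hat q>0$ and $\theta^+=\hat\theta$, and write $\hat e:=e^*(\hat\theta)$. Then $w_0-C(0,\hat\theta)=y(\hat\theta)-C(\hat e,\hat\theta)$, so $\hat e>0$. Fix $q<\hat q$. Types below $\theta(q)$ exert at most $e_n(q)\to0$. Lemma \ref{l:near} with $e'=\hat e/3$ gives $\liminf W_n(3\hat e/4)\ge y(\theta(q))$. Letting $q\uparrow\hat q$ and using \eqref{e:dev},
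\[
U(\hat\theta)\ge y(\hat\theta)-C(3\hat e/4,\hat\theta)>y(\hat\theta)-C(\hat e,\hat\theta)=U(\hat\theta),
\]
a contradiction. So $(\hat\theta,\theta^+)$ is a gap in $\Theta$, and the pool consists exactly of the types $\theta\le\hat\theta$. By \eqref{e:plan} and \eqref{e:ic}, the limit plan implements the treatments of the Riley outcome or of its truncation at $\hat\theta$.

\emph{Step 3: no slack across gaps.} Let $(\theta_1,\theta_2)$ be a gap in $\Theta$ with $\theta_2\in\Theta^+$ and $e_2:=e^*(\theta_2)>e^0(\theta_2)$. I claim that
\begin{equation}\label{e:bind}
U(\theta_2)-U(\theta_1)\ge C(e_2,\theta_1)-C(e_2,\theta_2).
\end{equation}
Let $\tilde e_n$ be the largest optimal effort of $\theta_1$. It bounds the efforts of all types below $\theta_2$. If $\limsup\tilde e_n<e_2$, Lemma \ref{l:near} gives some $e\in(e^0(\theta_2),e_2)$ with $\liminf W_n(e)\ge y(\theta_2)$. This contradicts \eqref{e:dev} and \eqref{e:plan}. So $\limsup\tilde e_n\ge e_2$. Since type $\theta_2$ can choose $\tilde e_n$, we have $U_n(\theta_2)-U_n(\theta_1)\ge C(\tilde e_n,\theta_1)-C(\tilde e_n,\theta_2)$. Single crossing now gives \eqref{e:bind}.

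\emph{Step 4: the plan is cheapest.} Let $\tilde e$ be any plan that implements the same treatments, with zero effort in the pool, and let $\tilde U$ be its payoff. The plan is monotone and hence bounded. So $\tilde U$ is the upper envelope of an equicontinuous family and is continuous. Suppose that $\tilde U-U$ has a positive maximum, attained at $\theta_2$. Then $\theta_2\in\Theta^+$ and $C(\tilde e(\theta_2),\theta_2)<C(e^*(\theta_2),\theta_2)$, which forces
\[
e^*(\theta_2)>\max\{e^0(\theta_2),\tilde e(\theta_2)\}.
\]
We have $\theta_2\ne\tl$, because $W_n\ge y(\tl)$ and \eqref{e:dev} imply $e^*(\tl)=e^0(\tl)$ whenever $\tl\in\Theta^+$.

I claim that there are a type $\theta_1<\theta_2$ and an effort $e'>\tilde e(\theta_2)$ with
\[
U(\theta_2)-U(\theta_1)\ge C(e',\theta_1)-C(e',\theta_2).
\]
If $\theta_2$ is the upper endpoint of a gap, this is \eqref{e:bind}. Otherwise, by Step 2, there are types $\theta_1\in\Theta^+$ arbitrarily close to $\theta_2$ from below. Take $e'=e^*(\theta_1)$, and use \eqref{e:plan} and the continuity of $e^*$.

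On the other hand, $\theta_1$ does not prefer the pair that $\tilde e$ assigns to $\theta_2$. Thus
\[
\tilde U(\theta_2)-\tilde U(\theta_1)\le C(\tilde e(\theta_2),\theta_1)-C(\tilde e(\theta_2),\theta_2)<C(e',\theta_1)-C(e',\theta_2).
\]
So $\tilde U-U$ is strictly larger at $\theta_1$ than at $\theta_2$, a contradiction. Hence $U\ge\tilde U$ on $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}(a)]
Fix a real number $\theta_0\in(\tl,\tu)$. Put $q_0:=G(\theta_0)\in(0,1)$ and $\theta^+:=\theta(q_0+)\ge\theta_0$. The constrained agents are those with $q>q_0$. I claim that $\eta$ can be chosen so that
\begin{itemize}
\item[(i)] in every limit of equilibria of the floor game, no pool meets $(q_0,1)$; and
\item[(ii)] for all small $\sigma$, every equilibrium of the floor game is an equilibrium of the original game.
\end{itemize}
If $e^0(\theta^+)>0$, take $\eta=0$. Then (ii) is trivial. Agents $q>q_0$ exert at least $e^0(\theta^+)$, so (i) follows from Lemma \ref{l:pool}.

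Now suppose that $e^0(\theta^+)=0$. Let $\bar w$ be the best reply to $G(\cdot\mid\theta\le\theta_0)$. Since $\tl<\theta_0\le\theta^+$, we have $\gamma:=y(\theta^+)-\bar w>0$. Fix $0<\eta<\min\{1,\gamma/B\}$.

Consider a limit. A level set of $w$ with $q_0$ in its interior would give a pool with positive effort and unconstrained members, which Lemma \ref{l:pool} excludes. So \eqref{e:obey} holds separately on $(0,q_0)$ and on $(q_0,1)$. It follows that $w(0+)\le\bar w$ and $w(q_0+)\ge y(\theta^+)$. Put $e^+:=e(q_0+)$. Applying \eqref{e:ic} with $q\downarrow0$ and $r\downarrow q_0$ gives $\gamma\le Be^+$, so $e^+>\eta$. Lemma \ref{l:pool} now gives (i), and therefore $w(q_0+)=y(\theta^+)$.

Suppose that (ii) fails along a sequence $\sigma_n\to0$, and pass to a limit. For each $n$, some constrained type strictly prefers an effort below $\eta$ to all efforts of at least $\eta$. By single crossing, so do all unconstrained types. Hence types below $\theta^+$ almost surely exert less than $\eta$. Lemma \ref{l:near} gives an effort $e\in(\eta,e^+)$ with $\liminf W_n(e)\ge y(\theta^+)$. This effort is feasible for everyone. But the limit payoff of agent $q$ approaches
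\[
y(\theta^+)-C(e^+,\theta^+)<y(\theta^+)-C(e,\theta^+)
\]
as $q\downarrow q_0$. Agents just above $q_0$ would thus deviate to $e$ for large $n$. This contradiction proves (ii).

By (i), in each of these limits $w(q)=y(\theta(q))$ almost everywhere above $q_0$, while below $q_0$ both quantities lie in $[y(\tl),y(\theta(q_0))]$. By (ii) and Lemma \ref{l:exist}, the original game therefore satisfies
\[
\limsup_{\sigma\to0}\ \min_{\text{equilibria}}\E|a-y(\theta)|\le y(\theta(q_0))-y(\tl).
\]
The right side vanishes as $\theta_0\downarrow\tl$, since $\theta(q_0)\le\theta_0$. At each $\sigma$, choose an equilibrium attaining the minimum. Every limit of this family has $a=y(\theta)$ almost surely, so by part (b) it is the Riley outcome. By compactness, the whole family converges to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Parts (a) and (c) follow from Proposition \ref{p:main}(b), because the cutoff satisfies $\hat\theta>\tl$ and $e^0(\hat\theta)=0$.

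For part (b), a constant treatment rule induces complete pooling. In any other equilibrium $W'>0$ everywhere. Since $C_e(0,\theta)=0$, all efforts are then positive and \eqref{e:foc} binds. Suppose that a limit of such equilibria has a pool. In Lemma \ref{l:pool}, we have $M_n=pc(\theta(q_1))e_n(q_1)^{p-1}=O(e_n(q_1))$, because $p\ge2$. So $\delta_n=O(\sigma_n^2e_n(q_1))$ and $e_n(q_2)/e_n(q_1)\to1$. The first-order conditions then give
\[
W_n'(e_n(q_2))/M_n\to c(\theta(q_2))/c(\theta(q_1))<1,
\]
which contradicts that lemma. Without a pool, the limit is the Riley outcome.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:welfare}]
The maximum $\overline V(\rho)$ is attained by Lemma \ref{l:exist}. Every posterior has support $\Theta$, so $a\ne y(\theta)$ with positive probability and $\overline V(\rho)<V^*$. Convergence follows from Proposition \ref{p:main}(a).
\end{proof}

\subsection{Proofs from Section \ref{s:disc}}

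By single crossing, optimal effort is nondecreasing in $\theta$, and it is unique for all but countably many types. If effort is almost surely constant, the principal's best reply is constant by the absence of ties, so effort is zero. This is the $0$-step outcome, and it is an equilibrium at every $\sigma$.

Otherwise, strict log-concavity makes each $\E[v_k\mid s]$ strictly increasing in $s$. The principal then uses standards $\tau_1\le\dots\le\tau_K$ in $[-\infty,\infty]$ and awards $a_0+\sum_k\Delta_k\mathbf 1\{s>\tau_k\}$. For an arbitrary vector of standards, this rule gives $W(e)=a_0+\sum_k\Delta_kF((e-\tau_k)/\sigma)$. Put
\[
h_k(\theta):=\sigma^{-1}f\big((e(\theta)-\tau_k)/\sigma\big),\qquad H_k:=\int v_k\,g\,h_k\dd\theta .
\]
The agent's first-order condition is
\begin{equation}\label{e:focd}
\textstyle\sum_k\Delta_kh_k(\theta)\le1/\theta,\quad\text{with equality if }e(\theta)>0 .
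\end{equation}
For finite $\tau_k$, the number $H_k$ has the sign of $\E[v_k\mid s=\tau_k]$. It is zero in equilibrium.

I also use the following fact. Suppose that the standards converge as $\sigma_n\to0$, and let $W_\infty(e):=a_0+\sum_k\Delta_k\mathbf 1\{e\ge\lim\tau_k\}$. If $\theta_n\to\theta$, then every limit point of the optimal efforts of $\theta_n$ maximizes $W_\infty(e)-e/\theta$, and the optimal payoffs converge to the maximum. This holds because $\limsup W_n(e_n)\le W_\infty(e)$ whenever $e_n\to e$, while $\liminf W_n(e+\varepsilon)\ge W_\infty(e)$ for each $\varepsilon>0$. I call this maximization the \emph{limit problem}.

\begin{lemma}\label{l:tilt}
Let $\sigma_n\to0$, and let the agent best respond to a sequence of standards. Suppose that $e_n(\theta)\to e^*>0$ on an interval $I=(x,x')$. Let $k\in\{0,\dots,K\}$ be such that $\liminf\tau_l>e^*$ for $l>k$, and $\tau_l\le\tau_k<e_n(\theta)$ for $1\le l\le k$, each $\theta\in I$, and large $n$. Then $k\ge1$, $\tau_k\to e^*$, and along a subsequence:
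\begin{itemize}
\item[(i)] $h_k(\theta)\to\gamma/\theta$ on $I$, for some $\gamma>0$.
\item[(ii)] Let $\varepsilon>0$. At signals converging to a point above $e^*$, the posterior probability of $\{\theta<x'-\varepsilon\}$ vanishes. At signals converging to a point below $e^*$, that of $\{\theta>x+\varepsilon\}$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:tail}, $h_l\to0$ on $I$ for $l>k$. So $\sum_{l\le k}\Delta_lh_l(\theta)\to1/\theta$, and $k\ge1$. Since $h_l\le h_k$ for $l\le k$, the sequence $h_k(\theta)$ is bounded away from zero and infinity. Thus $z(\theta):=(e_n(\theta)-\tau_k)/\sigma$ tends to infinity, and it is $O(\log(1/\sigma))$ by \eqref{e:tail}. In particular, $\tau_k\to e^*$.

Fix $\theta^\circ\in I$. Take a subsequence along which, for each $l\le k$, both $h_l(\theta^\circ)$ and $d_l:=(\tau_k-\tau_l)/\sigma\in[0,\infty]$ converge. If $d_l\to\infty$, then $h_l/h_k\to0$ on $I$ by \eqref{e:tail}. Otherwise $\psi(z+d_l)/\psi(z)\to1$ uniformly for large $z$, so
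\[
\log\frac{h_l(\theta)}{h_l(\theta^\circ)}=\int_{z(\theta)}^{z(\theta^\circ)}\psi(z+d_l)\dd z=(1+o(1))\log\frac{h_k(\theta)}{h_k(\theta^\circ)} .
\]
The last logarithm is bounded. In either case, $h_l/h_k$ converges on $I$ to a constant. Now \eqref{e:focd} gives (i).

For $\theta<\theta'$ in $I$, part (i) gives $\int_{z(\theta)}^{z(\theta')}\psi\to\log(\theta'/\theta)>0$. So $[z(\theta')-z(\theta)]\,\psi(z(\theta'))$ is bounded away from zero. For any $d>0$, eventually $d/\sigma\ge z(\theta')^2$. By Assumption \ref{a:disc}, it follows that $[z(\theta')-z(\theta)]\,\psi(d/\sigma)\to\infty$. At a signal at least $d$ away from both efforts, this expression is a lower bound on the log-likelihood ratio in favor of the nearer effort. Since effort is monotone in type and $g>0$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ladder}(a)]
Take equilibria with nonconstant effort, and pass to a subsequence along which standards, efforts, and expected treatments converge. By \eqref{e:focd}, $|e_n(\theta)-\tau_k|/\sigma\to\infty$ for every $\theta$ and $k$. So each type receives a deterministic treatment in the limit, nondecreasing in $\theta$. Up to finitely many points, this divides $\Theta$ into intervals with a common treatment, which I call blocks. By optimality, effort is constant on each block and strictly increasing across blocks, and boundary types are indifferent between adjacent blocks.

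Consider a block $(x,x')$ with treatment $a_k$ and effort $e^*>0$. Every $l>k$ has $\lim\tau_l>e^*$, since otherwise an arbitrarily small increase in effort would gain at least $\Delta_{k+1}$. Lemma \ref{l:tilt} therefore applies. The function $h_k$ is bounded by \eqref{e:focd}, and it tends to zero on the other blocks. So $H_k=0$ and part (i) of the lemma give $\int_x^{x'}v_kg/\theta=0$. In particular, $t_k<x'$. If $k<K$ and $t_{k+1}<x'$, part (ii) would give $\E[v_{k+1}\mid s]>0$ eventually, at every $s>e^*$. This would imply $\lim\tau_{k+1}\le e^*$, which is false. Hence $k=k(x')$.

By induction from the top, the blocks with positive effort are the first $m$ steps of the ladder, for some $m$. The lowest block has zero effort, since otherwise some integral $\int_{\tl}^{x_j}v_kg/\theta$ would vanish. Its treatment is optimal against $G(\cdot\mid\theta<x_m)$, because the principal could substitute any other treatment whenever she awards this one. So that treatment is $a_{\ell_m}$, and the limit is the $m$-step outcome.

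If $m\ge1$, the lowest positive effort is $e_m=x_m(a_{k_m}-a_{\ell_m})$. Apply the first part of Lemma \ref{l:near} with $e'$ near $0$ and $\theta'$ just below $x_m$. It shows that any effort above $e_m/2$ earns at least $a_{k(x_m)}=a_{k_{m+1}}$ in the limit. Types just below $x_m$ must not gain from such an effort. Thus $a_{k_{m+1}}-e_m/(2x_m)\le a_{\ell_m}$, which is \eqref{e:mid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ladder}(b)]
The case $m=0$ was treated above. Next consider $m=J\ge1$. Either $k_{J+1}=0$, or the stopping rule and the absence of ties give $\int_{\tl}^{x_J}v_kg/\theta>0$ for $k=k_{J+1}$. In the latter case $\int_{\tl}^{x_J}v_kg\ge t_k\int_{\tl}^{x_J}v_kg/\theta>0$. In both cases $\ell_J=k_{J+1}<k_J$, so \eqref{e:mid} is strict. Now fix any $m\ge1$ for which it is strict.

\emph{Step 1: a box of standards.} Let $\xi_0=x_0$, let $\xi_j$ range over $[x_j-\delta_j,x_j+\delta_j]$ for $1\le j\le m$, and put $T_j:=\sum_{i=j}^m\xi_i(b_i-b_{i+1})$. Define the standards as follows:
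\[
\begin{array}{lll}
\text{main:}&\tau_{k_j}=T_j,&1\le j\le m;\\
\text{secondary:}&\tau_k=T_j-d_k,\ d_k\in[0,\delta],&k_{j+1}<k<k_j,\ 1\le j\le m;\\
\text{middle:}&\tau_k=T_m/2-d_k,\ d_k\in[-\delta,\delta],&\ell_m<k\le k_{m+1};\\
\text{low:}&\tau_k=-\infty,&k\le\ell_m .
\end{array}
\]
Take the intervals for the $\xi_j$ to be disjoint, interior to $\Theta$, and free of the points $t_k$. Take them small enough that no $\int_{\tl}^{\xi_m}v_kg$ changes sign. Let $P_j:=\int_{\xi_j}^{\xi_{j-1}}v_{k_j}g/\theta$. Since $v_{k_j}(x_j)<0$, we can choose $\delta_m,\dots,\delta_1$ successively so small that, throughout the box, $P_j>0$ when $\xi_j=x_j+\delta_j$ and $P_j<0$ when $\xi_j=x_j-\delta_j$.

Finally, take $\delta>0$ much smaller than $T_m$ and the differences between the $T_j$, and such that $\delta/\tl$ is below both $\min_k\Delta_k$ and the slack in \eqref{e:mid}. In the limit problem, efforts in $[T_j-\delta,T_j)$ are then strictly worse than $T_j$. Efforts in $[T_m/2-\delta,T_m-\delta)$ are strictly worse than the average of the payoffs from $0$ and $T_m$. So only $0,T_m,\dots,T_1$ can be optimal. Types in $(\xi_j,\xi_{j-1})$ choose $T_j$, and types below $\xi_m$ choose $0$.

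\emph{Step 2: a fixed point.} For fixed $\sigma$, let the agent best respond to these standards. His best response is almost everywhere unique, so each $H_k$ is continuous on the box. By Brouwer's theorem, there is a fixed point of the map that sends each $\xi_j$ to $\xi_j-H_{k_j}$ and each $d_k$ to $d_k+H_k$, and then projects onto the box. At a fixed point, an interior coordinate has $H=0$. A coordinate $\xi_j$ has $H_{k_j}\le0$ at its upper end and $H_{k_j}\ge0$ at its lower end. For $d_k$, these signs are reversed.

\emph{Step 3: the fixed point is interior for small $\sigma$.} Take a convergent sequence of fixed points with $\sigma_n\to0$, and suppose that some coordinate is always at the same end of its interval. Lemma \ref{l:tilt} applies on each limit interval $(\xi_j,\xi_{j-1})$, with $k=k_j$. Along a subsequence, $H_{k_j}$ therefore tends to a positive multiple of $P_j$. At either end of the interval for $\xi_j$, this has the wrong sign. So $\xi_j$ is interior and $H_{k_j}=0$ for large $n$.

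Consider a secondary standard. If $d_k=0$, then $H_k>H_{k_j}=0$, since $v_k>v_{k_j}$. If $d_k=\delta$, then $H_k<0$ by Lemma \ref{l:tilt}(ii), since $t_k>\xi_j$. Both signs are wrong.

Consider a middle standard. If $d_k=-\delta$, then $H_k>0$ by Lemma \ref{l:near}, since $t_k<\xi_m$. For the other end, note that all efforts are uniformly close to $\{0,T_m,\dots,T_1\}$. Those close to $0$ are exactly $0$, because $W_n'\to0$ uniformly near $0$. By \eqref{e:tail}, the posterior at $T_m/2-\delta$ thus tends to $G(\cdot\mid\theta<\xi_m)$. So $H_k<0$ if $d_k=\delta$. Again both signs are wrong.

\emph{Step 4: equilibrium.} For small $\sigma$, then, $H_k=0$ for all $k>\ell_m$. The types with zero effort form a lower interval that tends to $[\tl,\xi_m]$. Every posterior stochastically dominates $G$ conditioned on that interval. So $\E[v_k\mid s]>0$ at all signals when $k\le\ell_m$. The standards are therefore optimal, and the fixed point is an equilibrium. In any limit, $H_{k_j}=0$ implies $P_j=0$ for every $j$. By induction $\xi_j\to x_j$, and the outcomes converge to the $m$-step outcome.
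\end{proof}

\begin{proof}[Proof of Corollary \ref{c:grid}]
Here $v_k(\theta)$ is the average of $v(\cdot,\theta)$ over $[a_{k-1},a_k]$, and $y(t_k)$ lies in that interval. So the $t_k$ become dense in $\Theta$. By compactness, for each $\varepsilon>0$ there is $c>0$, independent of the grid, such that $v_k(\theta)\le-c$ whenever $\theta\le t_k-\varepsilon$.

The integrand in \eqref{e:ladder} is positive only on $(t_{k_j},x_{j-1})$, whose length vanishes uniformly. Hence the lengths of all steps vanish uniformly. Each type above $x_m$ then receives $y(\theta)+o(1)$, and $a_{k_m}-a_{k_{m+1}}\to0$. By \eqref{e:mid}, also $a_{k_{m+1}}-a_{\ell_m}\to0$. The best reply to $G(\cdot\mid\theta<x_m)$ is thus $y(x_m)+o(1)$, which forces $x_m\to\tl$.

The efforts are then Riemann--Stieltjes sums converging to $\int_{\tl}^\theta t\dd y(t)$. This is the Riley plan, since the envelope theorem determines any plan implementing $y$ up to a constant.
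\end{proof}

\begin{proof}[Proof of Proposition \ref{p:three}]
Let $e^*=x_1(a_2-a_0)$. The proof of Proposition \ref{p:ladder}(a) gives $\tau_2\to e^*$. Lemma \ref{l:tilt}(ii) and $x_1<t_1$ give $\tau_1\to e^*$. By the limit problem, there is a cutoff $x_\sigma\to x_1$ with the following properties. Types below it exert exactly zero effort. Uniformly for types above it, effort tends to $e^*$ and $z(\theta):=(e(\theta)-\tau_2)/\sigma\to\infty$. Types with zero effort contribute $O(e^{-c/\sigma^2})$, for some $c>0$, to $H_1$, to $H_2$, and to the probability of meeting either standard. I call such terms negligible. Integrals below run over $(x_\sigma,\tu)$ unless limits are shown.

\emph{Step 1: the lower standard.} Put $Z:=\sqrt{2\log(1/\sigma)}$, $d:=(\tau_2-\tau_1)/\sigma\ge0$, and $\lambda_\sigma:=1+d/Z$. By \eqref{e:focd} and $h_1\le h_2$, the function $h_2$ is uniformly bounded away from zero and infinity above $x_\sigma$. So $z(\theta)=Z+O(1/Z)$ uniformly. For two types above $x_\sigma$, normality gives
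\[
\log\frac{h_1(\theta)}{h_1(\theta')}=\Big(1+\frac{2d}{z(\theta)+z(\theta')}\Big)\log\frac{h_2(\theta)}{h_2(\theta')}=\lambda_\sigma(1+o(1))\log\frac{h_2(\theta)}{h_2(\theta')} .
\]
By Lemma \ref{l:tilt}(i), $h_2(\theta)/h_2(\theta')\to\theta'/\theta$. Suppose that $\lambda_\sigma\to\lambda'$ along a subsequence. The posterior at $\tau_1$ then tends to the density proportional to $g\theta^{-\lambda'}$ on $(x_1,\tu)$, or to a point mass at $x_1$ if $\lambda'=\infty$. So $H_1=0$ and \eqref{e:lambda} imply $\lambda_\sigma\to\lambda$. Uniformly above $x_\sigma$, it follows in turn that
\[
h_1=\sigma^{\lambda^2-1+o(1)}\to0,\qquad h_2\to\frac1{\Delta_2\theta},\qquad z(\theta)-z(t_2)=\frac{\log(\theta/t_2)+o(1)}{Z}.
\]

\emph{Step 2: the cutoff.} Multiply \eqref{e:focd} by $v_2g$ and integrate. Using \eqref{e:ladder} and $H_1=H_2=0$, up to negligible terms,
\[
\int_{x_\sigma}^{x_1}\frac{v_2g}{\theta}\dd\theta=-\Delta_1\int(v_1-v_2)gh_1\dd\theta=-\sigma^{\lambda^2-1+o(1)} .
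\]
Since $v_2(x_1)<0$, we obtain $x_1-x_\sigma=\sigma^{\lambda^2-1+o(1)}>0$.

\emph{Step 3: the payoff.} Up to negligible terms, $V(\rho)-V(\infty)$ equals
\[
\int_{x_\sigma}^{x_1}(\Delta_1v_1+\Delta_2v_2)g\dd\theta-\Delta_1\int v_1gF(-z-d)\dd\theta-\Delta_2\int v_2gF(-z)\dd\theta .
\]
Both $v_1$ and $v_2$ are negative at $x_1$, so the first term is $-\sigma^{\lambda^2-1+o(1)}$. The second is $O(\sigma^{\lambda^2+o(1)})$, because $F(-z-d)\le f(z+d)=\sigma h_1$.

For the third term, write $F(-z)=\sigma h_2R(z)$, where $R(z):=F(-z)/f(z)$ satisfies $R'(z)=-z^{-2}(1+o(1))$. Since $H_2=0$, replacing $R(z(\theta))$ by $R(z(\theta))-R(z(t_2))$ changes the term negligibly. By Step 1, the term therefore equals
\[
\frac{\sigma}{Z^3}\Big(\int_{x_1}^{\tu}\frac{v_2(\theta)g(\theta)}{\theta}\log\frac{\theta}{t_2}\dd\theta+o(1)\Big).
\]
The integral is positive, since $v_2(\theta)$ and $\log(\theta/t_2)$ have the same sign. In total,
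\[
V(\rho)-V(\infty)=\sigma^{1+o(1)}-\sigma^{\lambda^2-1+o(1)} .
\]
For small $\sigma$, this is positive if $\lambda^2>2$ and negative if $\lambda^2<2$.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bagwell, K. (1995). Commitment and observability in games. \emph{Games and Economic Behavior} 8, 271--280.

Banks, J. and J. Sobel (1987). Equilibrium selection in signaling games. \emph{Econometrica} 55, 647--661.

Bilancini, E. and L. Boncinelli (2014). Small noise in signaling selects pooling on minimum signal. RECent Working Paper 101, University of Modena and Reggio Emilia.

Carlsson, H. and S. Dasgupta (1997). Noise-proof equilibria in two-action signaling games. \emph{Journal of Economic Theory} 73, 432--460.

Cho, I.-K. and D. Kreps (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics} 102, 179--221.

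Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50, 381--413.

de Haan, T., T. Offerman, and R. Sloof (2011). Noisy signaling: Theory and experiment. \emph{Games and Economic Behavior} 73, 402--428.

Fudenberg, D. and K. He (2018). Learning and type compatibility in signaling games. \emph{Econometrica} 86, 1215--1255.

Fudenberg, D. and K. He (2026). Off-path experimentation and equilibrium selection. arXiv:2612.39646.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

Jeitschko, T. and H.-T. Normann (2012). Signaling in deterministic and stochastic settings. \emph{Journal of Economic Behavior \& Organization} 82, 39--55.

Mailath, G., M. Okuno-Fujiwara, and A. Postlewaite (1993). Belief-based refinements in signalling games. \emph{Journal of Economic Theory} 60, 241--276.

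Matthews, S. and L. Mirman (1983). Equilibrium limit pricing: The effects of private information and stochastic demand. \emph{Econometrica} 51, 981--996.

Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 619--632.

Ramey, G. (1996). D1 signaling equilibria with multiple signals and a continuum of types. \emph{Journal of Economic Theory} 69, 508--531.

Riley, J. (1979). Informational equilibrium. \emph{Econometrica} 47, 331--359.

Si, S. and Y. Zhou (2026). Pitfall of precision in noisy signaling. arXiv:2605.13039.

Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87, 355--374.

van Damme, E. and S. Hurkens (1997). Games with imperfectly observable commitment. \emph{Games and Economic Behavior} 21, 282--308.

\endgroup
\end{document}
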